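\documentclass[3p]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ID}{\gamma^{\text{\tiny{ID}}}}
\newcommand{\EID}{\gamma^{\text{\tiny{EID}}}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\begin{frontmatter}
\title{Short proofs for identifying codes in line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of edges of a graph is an edge-identifying code if every edge meets it
in a different nonempty subset. Foucaud, Gravier, Naserasr, Parreau and
Valicov determined the largest number of edges that a code of size~$k$ can
identify, and deduced a tight lower bound of order $\sqrt n$ for identifying
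codes in line graphs of order~$n$. We prove their theorem, with its exact value
for every~$k$, by one direct count. We also give short proofs of their two
other main results. The upper bound $2|V(G)|-5$ is obtained by completing a
spanning tree greedily. NP-completeness for planar bipartite graphs of maximum
degree~3 and arbitrarily large girth is obtained from an exact formula involving
the vertex cover number.
\end{abstract}
\end{frontmatter}

\section{Introduction}

An \emph{identifying code} of a graph $G$ is a set $\C$ of vertices for which
the sets $N[v]\cap\C$, $v\in V(G)$, are nonempty and pairwise distinct. Here
$N[v]$ consists of $v$ and its neighbours. The notion is due to Karpovsky,
Chakrabarty and Levitin~\cite{KCL98}. A code exists exactly when $G$ is
\emph{twin-free}, meaning that no two vertices have the same closed
neighbourhood, and its least possible size is then written $\ID(G)$. Counting
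the subsets of a code gives the basic lower bound.

\begin{theorem}[\cite{KCL98}]\label{thm:log}
A twin-free graph $G$ on $n$ vertices satisfies
$\ID(G)\geq\lceil\log_2(n+1)\rceil$.
\end{theorem}

Questions about codes in a line graph $\mathcal L(G)$ are best asked in $G$
itself. All our graphs are finite and simple. Two edges \emph{meet} if they have
a common end; in particular, an edge meets itself.

\begin{definition}
Let $\C\subseteq E(G)$. The \emph{trace} $I(e)$ of an edge $e$ on $\C$ is the
set of edges of $\C$ that meet~$e$. The set $\C$ is
\begin{itemize}
\item \emph{edge-dominating} if no edge of $G$ has an empty trace;
\item an \emph{edge-identifying code} if, in addition, no two edges of $G$ have
the same trace.
\end{itemize}
\end{definition}

An edge \emph{separates} two edges if it meets exactly one of them. Two edges
$uv$ and $uw$ form a \emph{pendant pair} if neither $v$ nor $w$ has a neighbour
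outside $\{u,v,w\}$. These are the only pairs that no edge separates, so $G$ has
an edge-identifying code if and only if it is \emph{pendant-free}. In that case
we write $\EID(G)=\ID(\mathcal L(G))$.

This parameter was introduced by Foucaud, Gravier, Naserasr, Parreau and
Valicov~\cite{FGNPV13}. They replaced Theorem~\ref{thm:log} by an exact bound of
square-root order for line graphs. They also proved that
$\EID(G)\leq 2|V(G)|-5$, apart from small exceptions, and that computing $\EID$
is NP-hard in a very restricted class. Later work treats the identification of
sets of edges~\cite{JT13} and location-domination in line graphs~\cite{FH15}.
Bousquet, Lagoutte, Li, Parreau and Thomass\'e~\cite{BLLPT15} derive polynomial
lower bounds in every class of bounded VC-dimension from the Sauer--Shelah
lemma, but that method does not give the exact bound. We know of no shorter
proofs of the three results than those in~\cite{FGNPV13}.

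We reprove all three without using any result of~\cite{FGNPV13}. The arguments
compare with the earlier ones as follows.

\begin{itemize}
\item For the lower bound, the proof in~\cite{FGNPV13} first counts the traces
on a connected code. It then takes an extremal graph, turns the components of
its code into paths, splits the long paths, and applies seven further
transformations. We keep the idea of the connected count, including the two
identities~\eqref{eq:same} below, but apply it to the whole code at once. The
result depends on a single parameter and is monotone in it, so no extremal graph
and no transformation is needed.

\item For the upper bound, the proof in~\cite{FGNPV13} shows that minimal codes
induce 2-degenerate graphs, and then examines eight graphs on five vertices. We
complete a spanning tree by the refinement argument familiar from Bondy's
theorem~\cite{B72}. Traces on a spanning tree were analysed in the same way by
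Ye~\cite{Y26} for doubly resolving sets, and an extremal choice of spanning tree
was used by Foucaud and Lehtil\"a~\cite{FL22} for total dominating identifying
codes. We do not recover the structural statement on minimal codes.

\item For NP-completeness, the reduction in~\cite{FGNPV13} starts from a planar
satisfiability problem. Its clause and variable gadgets have 45 and 42 vertices,
and further gadgets are needed for large girth. We reduce from vertex cover, as
Auger~\cite{A10} did for vertex-identifying codes. Our two gadgets have seven
and eight new vertices and serve for every girth. Both contain the five-edge
$P$-gadget of~\cite{FGNPV13}.
\end{itemize}

Section~\ref{sec:prelim} collects three elementary lemmas.
Section~\ref{sec:lower}, which does not depend on them, proves the lower bound
and its tightness. The upper bound is proved in Section~\ref{sec:upper} and the
hardness result in Section~\ref{sec:complexity}.

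\section{Preliminaries}\label{sec:prelim}

As usual, $P_n$, $C_n$ and $K_n$ are the path, the cycle and the complete graph
on $n$ vertices, and $K_4^-$ is $K_4$ minus an edge. A \emph{leaf} is a vertex
of degree~1. We first record when two traces coincide.

\begin{lemma}\label{lem:ties}
Let $\C\subseteq E(G)$.
\begin{enumerate}[(a)]
\item Distinct edges $uv$ and $uw$ have the same trace if and only if every edge
of $\C$ incident with $v$ or $w$ is one of $uv$, $uw$, $vw$.
\item Disjoint edges $e$ and $f$ have the same trace if and only if every edge
of $\C$ meeting $e$ or $f$ joins an end of $e$ to an end of~$f$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases, the condition says that no edge of $\C$ separates the two edges.
\end{proof}

In graphs without short cycles the condition is local. Given $\C$, call a
neighbour $v$ of $u$ \emph{silent at $u$} if no edge of $\C\setminus\{uv\}$ is
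incident with~$v$.

\begin{lemma}\label{lem:silent}
In a graph of girth at least~$5$, an edge-dominating set $\C$ is an
edge-identifying code if and only if at each vertex at most one neighbour is
silent.
\end{lemma}

\begin{proof}
There is no triangle, so by Lemma~\ref{lem:ties}(a) the edges $uv$ and $uw$ have
the same trace exactly when $v$ and $w$ are both silent at~$u$. Suppose that
disjoint edges $e$ and $f$ have the same trace. At most one edge $g$ joins $e$
to $f$, so Lemma~\ref{lem:ties}(b) gives $I(e)=I(f)=\{g\}$. Then also
$I(g)=\{g\}$, and the adjacent edges $e$ and $g$ have the same trace.
\end{proof}

The \emph{defect} $\delta(\C)$ is $|E(G)|$ minus the number of distinct traces
on~$\C$. The next lemma is the refinement argument mentioned in the
introduction.

\begin{lemma}\label{lem:greedy}
If $G$ is pendant-free and $\C$ is edge-dominating, then
$\EID(G)\leq|\C|+\delta(\C)$.
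\end{lemma}

\begin{proof}
While two edges have the same trace, add to $\C$ an edge that separates them.
Distinct traces stay distinct, so each step lowers the defect.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

The following is the main bound of~\cite{FGNPV13}, with its three cases
modulo~3 written as one formula.

\begin{theorem}\label{thm:lower}
If $G$ has an edge-identifying code of size $k=3q+r$, where $r\in\{0,1,2\}$,
then
\[
|E(G)|\leq\binom{4q+r}{2}+r .
\]
\end{theorem}

\begin{proof}
Let $\C$ be the code and let $H$ be the graph formed by its edges. Let $t$ be
the number of components of $H$ that are trees with at least two edges. Write
$\C_v$ for the set of code edges incident with a vertex $v$, and put
\[
\mathcal S=\{\C_v : v\in V(G)\}\cup\{\emptyset\}.
\]
A component of $H$ with $j$ edges gives at most $j$ members of $\mathcal S$ if
it contains a cycle or is a single edge, and $j+1$ members otherwise. Hence
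$|\mathcal S|\leq k+t+1$. The trace $I(uv)=\C_u\cup\C_v$ is always the union of
a pair of distinct members of $\mathcal S$: if $\C_u=\C_v$, use $\C_u$
and~$\emptyset$. So $|E(G)|$ is at most the number of distinct unions of such
pairs.

We show that each of the $t$ trees makes four pairs superfluous. In such a tree,
let $x,y,z$ be the first three vertices of a longest path. Every neighbour of
$y$ in the tree, except possibly $z$, is a leaf. But $y$ cannot have two leaf
neighbours, since the two edges to them would both have trace $\C_y$. Thus $y$
has degree~2 and $z$ is not a leaf. In particular the path has at least three
edges, which shows that $t\leq q$. Moreover, $\C_x=\{xy\}$ and
$\C_y=\{xy,yz\}$, so
\begin{equation}\label{eq:same}
\C_y\cup\emptyset=\C_x\cup\C_y
\qquad\text{and}\qquad
\C_x\cup\C_z=\C_y\cup\C_z .
\end{equation}
Discard the two pairs on the left-hand sides, and do the same at the other end
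of the path. These four pairs are distinct, because the path has at least three
edges and distinct vertices of the tree have distinct sets~$\C_v$. No union is
lost: each right-hand pair comes from the two ends of a code edge, and no
discarded pair does. Therefore
\[
|E(G)|\leq\binom{k+t+1}{2}-4t .
\]
If $t<q$, then $k\geq3$, and replacing $t$ by $t+1$ adds $k+t-3\geq0$ to the
right-hand side. The right-hand side is thus largest for $t=q$, where it equals
$\binom{4q+r+1}{2}-4q=\binom{4q+r}{2}+r$.
\end{proof}

The bound is attained for every $k\geq1$, by a construction of the kind given
in~\cite{FGNPV13}. Partition the vertices of $K_{4q+r}$ into $q$ parts of size
four and $r$ singletons. In each part $\{v_1,v_2,v_3,v_4\}$, delete the edges
$v_1v_3$ and $v_2v_4$, attach a leaf to each of $v_1$ and $v_4$, and put
$a=v_1v_2$, $b=v_2v_3$ and $c=v_3v_4$ in the code. To each singleton attach a
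leaf, and put the new edge in the code. The graph has $\binom{4q+r}{2}+r$ edges
and the code has $k$ edges.

The six edges within a part of size four, including its two leaf edges, have the
traces
\[
\{a\},\quad\{c\},\quad\{a,b\},\quad\{b,c\},\quad\{a,c\},\quad\{a,b,c\}.
\]
The leaf edge at a singleton has only itself in its trace. The trace of an edge
$uv$ between two parts splits into $\C_u$ and $\C_v$, which lie in different
components of the code and determine $u$ and~$v$. So the code is
edge-identifying. It has minimum size, since the bound of
Theorem~\ref{thm:lower} is strictly increasing in~$k$.

For line graphs we obtain the following form of the bound.

\begin{corollary}
A twin-free line graph $G$ on $n\geq2$ vertices satisfies
$\ID(G)\geq\frac{3\sqrt2}{4}\sqrt n$.
\end{corollary}

\begin{proof}
Let $k=\ID(G)=3q+r$ with $r\in\{0,1,2\}$, and let $N=4q+r$. Then $N\geq k\geq2$
and $\frac43k=N+\frac r3$. By Theorem~\ref{thm:lower},
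\[
\frac{8k^2}{9}=\frac12\Bigl(N+\frac r3\Bigr)^2
\geq\binom N2+N\Bigl(\frac12+\frac r3\Bigr)\geq\binom N2+r\geq n. \qedhere
\]
\end{proof}

\section{Upper bounds}\label{sec:upper}

A spanning tree uses $n-1$ edges. In view of Lemma~\ref{lem:greedy}, the task is
essentially to find one of defect at most $n-4$. The hypothesis $n\geq3$ below,
which is implicit in~\cite{FGNPV13}, only excludes~$K_2$.

\begin{theorem}\label{thm:upper}
Let $G$ be a pendant-free graph with $n\geq3$ vertices and at least one edge.
Unless $G$ is $K_4$ or $K_4^-$, we have $\EID(G)\leq 2n-5$.
\end{theorem}

\begin{proof}
Assume first that $G$ is connected and $n\geq5$. Since $G$ is not a star, it has
a spanning tree that is not a star: in a spanning star, exchange a suitable edge
for an edge of $G$ between two leaves. Among these trees, choose $T$ with the
most leaves. We identify $T$ with its edge set, which is edge-dominating.

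Consider two edges of $G$ with the same trace on~$T$. They are not disjoint, for
otherwise their four ends would form a component of $T$, by
Lemma~\ref{lem:ties}(b). Write them as $uv$ and $uw$. By
Lemma~\ref{lem:ties}(a), the tree contains exactly two of $uv$, $uw$, $vw$, and
no other edge at $v$ or~$w$. Up to exchanging $v$ and $w$, the pair is therefore
of one of two types:
\begin{enumerate}[(i)]
\item $v$ and $w$ are leaves of $T$, both attached to $u$;
\item $uv,vw\in T$, and $v$ and $w$ have degrees 2 and 1 in~$T$.
\end{enumerate}

Suppose that only type~(i) occurs. Let $T$ have $\ell$ leaves, attached to $s$
vertices in all. Then $\delta(T)\leq\ell-s\leq n-2s$, and $s\geq2$ because $T$
is not a star. Lemma~\ref{lem:greedy} gives $\EID(G)\leq(n-1)+(n-4)$.

Suppose now that $uv,uw$ is a pair of type~(ii). The tree $T-vw+uw$ has more
leaves than $T$, so it is a star centred at~$u$. Hence the $n-3$ vertices
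outside $\{u,v,w\}$ are leaves of $T$ attached to $u$, and every other pair with
equal traces consists of two of their leaf edges. As $G$ is pendant-free, some
edge $g$ joins $v$ or $w$ to one of these leaves, say~$x$. It separates $uv$
from $uw$, and it separates $ux$ from the other $n-4$ leaf edges at~$u$. Thus
$\delta(T+g)\leq n-5$, and Lemma~\ref{lem:greedy} gives $\EID(G)\leq n+(n-5)$.

The connected pendant-free graphs on at most four vertices are $K_1$, $K_2$,
$P_4$, $C_4$, $K_4^-$ and $K_4$. By Lemma~\ref{lem:ties}, any three edges form a
code of $P_4$ or $C_4$, and any five edges form a code of $K_4^-$ or~$K_4$. This
completes the connected case. It also shows that a component on $p$ vertices
needs at most $2p-3$ code edges, unless it is an isolated vertex, which needs
$0=2p-2$. If $G$ is disconnected, the union of codes of its components thus has
at most $2n-3-2$ edges.
\end{proof}

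\section{Complexity}\label{sec:complexity}

The problem EDGE-IDCODE asks, for a graph $G$ and an integer $k$, whether $G$
has an edge-identifying code with at most $k$ edges. We relate it to the minimum
size $\tau$ of a vertex cover.

Let $F$ be a graph with a perfect matching~$M$. We build a graph $G(F,M)$ by
replacing every edge $e=xy$ of $F$ with the following gadget on new vertices
(see Figure~\ref{fig:gadgets}). It has the edges
\[
xx_e,\quad x_ez,\quad yy_e,\quad y_ez,\qquad
za,\quad aa',\quad ab,\quad bc,\quad cd ,
\]
where $x_e\neq y_e$ if $e\in M$, and $x_e=y_e$ if $e\notin M$. The last five
edges form the $P$-gadget of~\cite{FGNPV13}. Since $G(F,M)$ arises from $F$ by
turning each edge into a path of length 2 or~4 and attaching trees, it is
bipartite and its girth is at least twice that of~$F$. If $F$ is planar and
subcubic, then so is $G(F,M)$.

\begin{figure}[!ht]
\centering
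\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.5pt}]
\node[dot,label=below:$x$] (x) at (-1.3,0) {};
\node[dot,label=below:{$x_e=y_e$}] (m) at (0,0) {};
\node[dot,label=below:$y$] (y) at (1.3,0) {};
\node[dot,label=left:$z$] (z) at (0,0.7) {};
\node[dot,label=above:$a$] (a) at (0,1.4) {};
\node[dot,label=above:$a'$] (l) at (-0.8,1.4) {};
\node[dot,label=above:$b$] (b) at (0.8,1.4) {};
\node[dot,label=above:$c$] (c) at (1.6,1.4) {};
\node[dot,label=above:$d$] (d) at (2.4,1.4) {};
\draw (x)--(m)--(y) (l)--(a) (c)--(d);
\draw[line width=2pt] (m)--(z)--(a)--(b)--(c);
\node at (0,-1) {$e\notin M$};
\begin{scope}[xshift=6.5cm]
\node[dot,label=below:$x$] (X) at (-2,0) {};
\node[dot,label=below:$x_e$] (Xe) at (-1,0) {};
\node[dot,label=below:$z$] (Z) at (0,0) {};
\node[dot,label=below:$y_e$] (Ye) at (1,0) {};
\node[dot,label=below:$y$] (Y) at (2,0) {};
\node[dot,label=above:$a$] (A) at (0,1.4) {};
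\node[dot,label=above:$a'$] (L) at (-0.8,1.4) {};
\node[dot,label=above:$b$] (B) at (0.8,1.4) {};
\node[dot,label=above:$c$] (C) at (1.6,1.4) {};
\node[dot,label=above:$d$] (D) at (2.4,1.4) {};
\draw (Xe)--(Z) (Ye)--(Y) (L)--(A) (C)--(D);
\draw[line width=2pt] (X)--(Xe) (Ye)--(Z)--(A)--(B)--(C);
\node at (0,-1) {$e\in M$};
\end{scope}
\end{tikzpicture}
\caption{The gadget of an edge $e=xy$. The thick edges are those chosen when $x$
is in the vertex cover and $y$ is not.}
\label{fig:gadgets}
\end{figure}

\begin{proposition}\label{prop:formula}
$\EID(G(F,M))=4|E(F)|+\tau(F)$.
\end{proposition}

\begin{proof}
The graph $G(F,M)$ has girth at least~6, so Lemma~\ref{lem:silent} applies.

Let $\C$ be an edge-identifying code. In each gadget, the leaves $a'$ and $d$
are silent at $a$ and $c$ respectively. So neither $b$ nor $z$ is silent at $a$,
and $b$ is not silent at~$c$. Also, $a$ and $c$ are not both silent at~$b$. In
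this order, the four conditions say that $\C$ intersects each of the disjoint
sets
\[
\{bc\},\qquad\{x_ez,y_ez\},\qquad\{ab\},\qquad\{za,aa',cd\}.
\]
None of these edges is incident with $V(F)$. Let $S$ be the set of vertices of
$F$ incident with a code edge. As $V(F)$ is independent in $G(F,M)$, we have
$|\C|\geq4|E(F)|+|S|$. Furthermore, $S$ is a vertex cover of~$F$. Indeed, if
$e=xy\notin M$, then $x$ and $y$ are not both silent at~$x_e$. If $e=xy\in M$,
then $x_e$ and $y_e$ are not both silent at $z$, so $xx_e$ or $yy_e$ is in~$\C$.

Conversely, let $S$ be a vertex cover of~$F$. Name the ends of each edge $e=xy$
so that $x\in S$, and put the four edges of the path $y_ezabc$ in~$\C$. For each
$v\in S$ add the edge $vv_e$, where $e$ is the edge of $M$ at~$v$. Then
$|\C|=4|E(F)|+|S|$. Every edge of a gadget is in $\C$ or has an end on the
chosen path, so $\C$ is edge-dominating.

The vertices $z$, $a$ and $b$ are each incident with two code edges, so they are
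never silent. This leaves only three kinds of vertices at which two neighbours
could be silent.
\begin{itemize}
\item The vertex $z$, for $e\in M$. Its neighbours are $a$, $x_e$ and $y_e$, and
$x_e$ is not silent at $z$ because $xx_e\in\C$.
\item The vertex $x_e=y_e$, for $e\notin M$. Its neighbours are $z$, $x$ and
$y$, and $x$ is not silent at $x_e$ because it has a code edge in another
gadget.
\item A vertex $v$ of~$F$. For each edge $e\notin M$ at $v$, the neighbour $v_e$
is not silent at $v$ because $v_ez\in\C$. Only one neighbour remains.
\end{itemize}
Hence $\C$ is an edge-identifying code.
\end{proof}

\begin{theorem}
For every fixed $g$, EDGE-IDCODE is NP-complete in the class of planar bipartite
graphs with maximum degree~$3$ and girth at least~$g$.
\end{theorem}

\begin{proof}
Traces can be computed and compared in polynomial time, so the problem is in NP.
Mohar~\cite{M01} proved that computing $\tau(F_0)$ is NP-hard for 2-connected
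cubic planar graphs~$F_0$. Such a graph has a perfect matching by Petersen's
theorem~\cite{P91}, and one can be found in polynomial time~\cite{E65}.

Replacing an edge $xy$ by a path $xuvy$ raises $\tau$ by exactly
one~\cite{P74}. It also preserves a perfect matching: exchange $xy$ for $xu$ and
$vy$ if $xy$ was in the matching, and add $uv$ otherwise. Do this $g$ times on
every edge of~$F_0$. We obtain a planar subcubic graph $F$ of girth at least
$g$, with a perfect matching~$M$. The graph $G(F,M)$ is built in polynomial time
and belongs to the required class. By Proposition~\ref{prop:formula},
\[
\tau(F_0)\leq k\quad\Longleftrightarrow\quad
\EID(G(F,M))\leq 4|E(F)|+g|E(F_0)|+k. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{A10} D.~Auger. Minimal identifying codes in trees and planar graphs
with large girth. \emph{European J. Combin.} 31 (2010), 1372--1384.

\bibitem{B72} J.~A.~Bondy. Induced subsets. \emph{J. Combin. Theory Ser. B} 12
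(1972), 201--202.

\bibitem{BLLPT15} N.~Bousquet, A.~Lagoutte, Z.~Li, A.~Parreau and
S.~Thomass\'e. Identifying codes in hereditary classes of graphs and
VC-dimension. \emph{SIAM J. Discrete Math.} 29 (2015), 2047--2064.
arXiv:1407.5833.

\bibitem{E65} J.~Edmonds. Paths, trees, and flowers. \emph{Canad. J. Math.} 17
(1965), 449--467.

\bibitem{FGNPV13} F.~Foucaud, S.~Gravier, R.~Naserasr, A.~Parreau and
P.~Valicov. Identifying codes in line graphs. \emph{J. Graph Theory} 73 (2013),
425--448. arXiv:1107.0207.

\bibitem{FH15} F.~Foucaud and M.~A.~Henning. Location-domination in line graphs.
arXiv:1506.02623, 2015.

\bibitem{FL22} F.~Foucaud and T.~Lehtil\"a. Bounds and extremal graphs for total
dominating identifying codes. arXiv:2206.09481, 2022.

\bibitem{JT13} V.~Junnila and T.~Laihonen. Optimal identification of sets of
edges using 2-factors. \emph{Discrete Math.} 313 (2013), 1636--1647.

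\bibitem{KCL98} M.~G.~Karpovsky, K.~Chakrabarty and L.~B.~Levitin. On a new
class of codes for identifying vertices in graphs. \emph{IEEE Trans. Inform.
Theory} 44 (1998), 599--611.

\bibitem{M01} B.~Mohar. Face covers and the genus problem for apex graphs.
\emph{J. Combin. Theory Ser. B} 82 (2001), 102--117.

\bibitem{P91} J.~Petersen. Die Theorie der regul\"aren graphs. \emph{Acta Math.}
15 (1891), 193--220.

\bibitem{P74} S.~Poljak. A note on stable sets and colorings of graphs.
\emph{Comment. Math. Univ. Carolin.} 15 (1974), 307--309.

\bibitem{Y26} Q.~Ye. On the minimum doubly resolving set problem in line graphs.
arXiv:2601.21580, 2026.

\end{thebibliography}
\end{document}
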